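\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\xc}{x_{\mathrm c}}
\newcommand{\tc}{t_{\mathrm c}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\fP}{\mathbb P}
\newcommand{\Os}{O_*}
\newcommand{\oP}{o_{\fP}}
\newcommand{\OP}{O_{\fP}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Limit laws for the area of noisy hysteresis cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
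\maketitle

\begin{abstract}
\noindent
We determine the asymptotic distribution of the hysteresis area of an
overdamped particle in a periodically tilted double well, when frequency and
noise intensity both tend to zero. For every fixed amplitude the
classification is complete, with no relation imposed between the two small
parameters. Below the noise threshold the area is Gaussian, with an explicit
variance. At the threshold it is a sum of two independent Tracy--Widom
variables for large amplitude, and a Bernoulli variable otherwise. Above the
threshold it is a sum of two Gumbel variables, until the driving is so slow
that hysteresis disappears. In the main regimes we also obtain the exact
asymptotics of the moments. This sharpens the concentration estimates of
Berglund and Gentz in each of their three regimes.
\end{abstract}

\leftline{\small 2020 {\it MSC.\/} 60H10, 37H20 (primary), 60F05, 60B20, 34C55, 82C31 (secondary).}

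\section{Introduction}

A bistable system driven by a slow periodic field does not retrace its path
when the field is reversed. The area of the resulting loop is the work
dissipated in one period. The simplest model is an overdamped particle in the
potential $x^4/4-x^2/2-\lambda x$, where $\lambda$ oscillates with amplitude
$A$ and small frequency $\eps$. One well disappears when $|\lambda|$ reaches
$\lc=2/(3\sqrt3)$. For $A>\lc$ and without noise, the area exceeds its static
value $3/2$ by an amount of order $\eps^{2/3}$ \cite{Jung}.

Berglund and Gentz \cite{BG} added white noise of intensity $\sigma$ to this
model (see also \cite{BGbook}). They identified three regimes and proved
concentration estimates in each. Their bounds give the order of the
fluctuations only for very weak noise. With $a_0=A-\lc$, the following gaps
remain. For $a_0<0$ and $\sigma\gg\sqrt\eps$, the variance is only bounded by a
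multiple of $\sigma^4\log^2|a_0|$. For $a_0>0$ and
$(\eps\sqrt{a_0})^{5/6}\le\sigma\le(\eps\sqrt{a_0})^{1/2}$, the area is only
localized in an interval whose length does not depend on $\sigma$, a result
they suspected not to be optimal. For larger noise, the area is compared with
$3/2-c\sigma^{4/3}$, but the error bounds exceed this correction by a
logarithmic factor.

Other rigorous work treats neighbouring questions. When $\eps$ is
exponentially small in $\sigma^{-2}$, transition times become deterministic to
leading order \cite{Freidlin,HI,LL}, and an Eyring--Kramers law for a slowly
oscillating potential is proved in \cite{B21}. Carinci \cite{Carinci} showed
that loops of the mean-field Ising model at critical amplitude remain random in
a suitable limit, by reduction to a Riccati diffusion. Bergeot, Berglund and
Zogheib \cite{BBZ} expanded two moments of the jump position at a fold in terms
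of Airy functions, for noise acting on the slow variable. A Gumbel law for the
rupture of a Brownian chain is proved in \cite{ABL}. In physics, the switching
field has long been computed by integrating the Kramers rate
\cite{Kurk,Garg}, and the work is expected to be Gaussian under very slow
driving \cite{SS,MD}. To our knowledge, no limit law for the area in the model
of \cite{BG} has been proved.

The purpose of this paper is to find these laws. They are organized by the
integral $N$ of the Kramers escape rate over one period.
\begin{itemize}
\item In Case I, {\em small amplitude} and $N\to0$, the area is Gaussian with
variance of order $\sigma^2\eps$, all the way up to the threshold
(Theorem~\ref{thmI}).
\item In Case II, {\em large amplitude} and $N\to0$, it is Gaussian with
variance of order $\sigma^2(\eps\sqrt{a_0})^{1/3}$, again up to the threshold
(Theorem~\ref{thmII}).
\item At the {\em threshold} $N\asymp1$, it is described by two Tracy--Widom
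variables if $a_0\gg\eps$, and by a Bernoulli variable otherwise
(Theorem~\ref{thmT}).
\item In Case III, {\em large noise} $N\to\infty$, it is described by two
Gumbel variables. For fixed $A>\lc$ and $\sigma^2|\log\eps|\to0$, its deficit
is of order $(\sigma^2\log(\sigma^2/\eps))^{2/3}$. Two further laws appear when
$\eps$ reaches $\sigma^2e^{-1/(2\sigma^2)}$ (Theorem~\ref{thmIII}).
\end{itemize}
The amplitude may vary with $\eps$. We then leave exactly two cases open:
$N\to0$ with $a_0/\eps$ tending to $2\pi/3$ or to $2\pi$.

The link with random matrices rests on the description of the Tracy--Widom
laws by a Riccati diffusion, due to Ram\'\i rez, Rider and Vir\'ag \cite{RRV}.
Here the inverse temperature $\beta$ of the matrix model is the ratio of sweep
rate to $\sigma^2$, up to a constant. The Gaussian behaviour of these laws for
large $\beta$, including the Airy integral in Theorem~\ref{thmII}, appears in
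\cite{EPS}. Their Gumbel limit for small $\beta$ is proved in \cite{AD}. We do
not use these two results, which concern the exact Riccati equation. Our other
tools are standard: Lyapunov functions, Poisson equations and the Gaussian
Poincar\'e inequality.

Section~\ref{secR} states the results. Sections~\ref{secP} and~\ref{secW}
contain the estimates common to all regimes, and the last three sections prove
the theorems.

\section{Results}\label{secR}

We consider the equation
\begin{equation}\label{SDE}
\mathrm dx_t=\frac1\eps F(x_t,\lambda_t)\dd t+\frac{\sigma}{\sqrt\eps}\dd W_t,
\qquad F(x,\lambda)=x-x^3+\lambda,\qquad \lambda_t=A\cos2\pi t,
\end{equation}
with a fixed initial condition $x_0\ge7/10$ in the upper well. The area is
\[
\cA=-\int_0^1x_t\lambda_t'\dd t ,
\]
and $\cA^{\det}$ is its value for $\sigma=0$. This is the setting of
\cite{BG}, with time shifted by half a period.

Let $V=x^4/4-x^2/2-\lambda x$, and let $X_-(\lambda)<X_0(\lambda)<X_+(\lambda)$
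be the zeros of $F$, where they exist. The branches $X_0$ and $X_+$ meet at
$\xc=1/\sqrt3$ when $\lambda=-\lc$. Put
\[
a(\lambda)=3X_+^2-1,\qquad H(\lambda)=V(X_0)-V(X_+),\qquad
\Delta(\lambda)=V(X_+)-V(X_-),
\]
so that $\Delta(-\lc)=3/4$. The Kramers rate of the upper well and its integral
are
\[
k(\lambda)=\frac{\sqrt{a(\lambda)(1-3X_0^2)}}{2\pi}\,e^{-2H(\lambda)/\sigma^2},
\qquad N(t)=\frac1\eps\int_0^tk(\lambda_s)\dd s,
\]
with $k=0$ for $|\lambda|\ge\lc$. The regimes are determined by
\begin{equation}\label{param}
N=N(1),\qquad \gamma=\frac{3a_0}{2\pi\eps},\qquad
\Gamma=\frac{\sigma^2k(0)}{4\pi A\eps}\asymp\frac{\sigma^2}{\eps}e^{-1/(2\sigma^2)} .
\end{equation}

We use the following conventions.
\begin{itemize}
\item All statements concern a sequence of parameters with $\eps\to0$,
$\sigma\to0$ and $A\to A_\infty\in(0,\infty)$. After passing to a subsequence,
the quantities \eqref{param} converge in $[-\infty,\infty]$. A subscript
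$\infty$ denotes a limit.
\item $C$, $c$, $\kappa$ are positive constants, which may change from line to
line. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$. The
arrow $\Rightarrow$ denotes convergence in law.
\item $\Os(b)$ is a random variable whose $L^p$-norm is at most $C_pb$ for
every finite $p$. If such a bound is asserted on an event, the variable is
multiplied by the indicator of that event.
\end{itemize}

If $\gamma_\infty>-\infty$, the passage near $(\xc,-\lc)$ has a length scale
$\delta$ and a profile $q$:
\begin{equation}\label{delta}
\begin{aligned}
\delta&=(\eps v/3)^{1/3}, & q(s)&=-s &&\text{if }\gamma_\infty=+\infty,
\text{ where } v=2\pi\sqrt{A^2-\lc^2},\\
\delta&=(\pi\lc\eps)^{1/2}, & q(s)&=s^2-\gamma_\infty &&\text{if $\gamma_\infty$ is finite.}
\end{aligned}
\end{equation}
The effective noise intensity is $\nu=\sigma/(3^{1/4}\delta^{3/2})$.
Lemma~\ref{lemN} shows that $N$ tends to zero, stays of order one, or diverges
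exactly when $\nu$ does. For $\nu_\infty<\infty$, let $S$ be the explosion time
of the solution of
\begin{equation}\label{Ric}
\mathrm dZ_s=(q(s)-Z_s^2)\dd s+\nu_\infty\dd B_s
\end{equation}
that comes in from $s=-\infty$ along the stable branch (Lemma~\ref{lemF}). For
$\nu_\infty=0$ this solution is $\psi'/\psi$, where $\psi''=q\psi$ and $\psi$
decays at $-\infty$. Let $S_0$ be the first zero of $\psi$. For
$q=s^2-\gamma_\infty$, comparison with the first two Hermite functions shows
that $S_0=\infty$ if $\gamma_\infty\le1$, that $0<S_0<\infty$ if
$1<\gamma_\infty<3$, and that $S_0<0$ if $\gamma_\infty>3$.

\begin{theorem}[Case I -- Small amplitude]\label{thmI}
Assume $N\to0$ and $\gamma_\infty<1$. Let
$D=\int_0^1(\lambda_t'/a(\lambda_t))^2\dd t$, evaluated at amplitude
$A_\infty$. There are numbers $m\sim\eps D$ such that
\[
\frac{\cA-m}{\sigma\sqrt{\eps D}}\Rightarrow\cN(0,1).
\]
If moreover $\gamma_\infty=-\infty$ and $\sigma^2|\log\eps|=o(|a_0|^{3/2})$,
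then one can take $m=\E\cA$, and $\Var\cA\sim\sigma^2\eps D$.
\end{theorem}

The proof is in Section~\ref{secS}. Thus the two subcases of
\cite[Theorem~2.3]{BG} obey the same law, and the variance does not become
larger than $\sigma^2\eps$ in order when $\sigma$ passes $\sqrt\eps$.

\begin{theorem}[Case II -- Large amplitude]\label{thmII}
Assume $N\to0$ and $\gamma_\infty\in(1,\infty]$, $\gamma_\infty\ne3$. Let $j=2$
if $\gamma_\infty>3$, and $j=1$ otherwise. Then
\[
\frac{\cA-\cA^{\det}}{3\delta^2\nu}\Rightarrow\cN(0,j\mathsf c),\qquad
\mathsf c=\frac{q'(S_0)^2}{\psi'(S_0)^4}\int_{-\infty}^{S_0}\psi(s)^4\dd s .
\]
If $a_0\ge\eps|\log\eps|^2$, all moments converge. In that case
$\psi(s)=\mathrm{Ai}(-s)$ and
$\Var\cA\sim2\cdot3^{7/6}\,\mathsf c\,\sigma^2(\eps v)^{1/3}$.
\end{theorem}

The proof is in Section~\ref{secL}. For $a_0\gg\eps$, the hypothesis $N\to0$
means $\sigma\ll(\eps\sqrt{a_0})^{1/2}$. In \cite[Theorem~2.4]{BG} the order of
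the variance was obtained for
$\sigma|\log\eps|\le c(\eps\sqrt{a_0})^{5/6}$. The number $j$ counts the jumps
that occur before time $1$.

\begin{theorem}[The threshold]\label{thmT}
Assume $0<N_\infty<\infty$.
\begin{itemize}
\item[(a)] If $\gamma_\infty=+\infty$, let
$\beta=\lim4\eps v/(\sqrt3\sigma^2)=4/\nu_\infty^2$. Then
\[
\frac{3/2-\cA}{3^{1/3}(\eps v)^{2/3}}\Rightarrow TW_\beta+TW_\beta',
\]
a sum of two independent Tracy--Widom variables in the normalization of
\cite{RRV}. If $a_0\ge\eps|\log\eps|^2$, all moments converge.
\item[(b)] If $\gamma_\infty<+\infty$, then $\cA$ converges in law to a variable
equal to $2\Delta(-A_\infty)$ with probability $p$ and to $0$ otherwise. Here
$p=1-e^{-N_\infty}$ if $\gamma_\infty=-\infty$, and $p=\fP\{S<\infty\}$ if
$\gamma_\infty$ is finite.
\end{itemize}
\end{theorem}

Part (a) is proved in Section~\ref{secL} and part (b) in Section~\ref{secS}.
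The case of finite $\gamma_\infty$ is the analogue for \eqref{SDE} of the
result of \cite{Carinci}.

\begin{theorem}[Case III -- Large noise]\label{thmIII}
Assume $N\to\infty$.
\begin{itemize}
\item[(a)] If $\Gamma\to0$, define $t_*$ by $N(t_*)=1$, put
$\lambda_*=\lambda_{t_*}$, and let
\[
\cA_*=\sigma^2\log\frac{k(\lambda_*)}{k(-\lambda_*)},\qquad
\varsigma=\frac{\sigma^2}2\,\frac{X_+(\lambda_*)-X_-(\lambda_*)}{X_+(\lambda_*)-X_0(\lambda_*)} .
\]
Then $(\cA_*-\cA)/\varsigma\Rightarrow G+G'$, where $G$ and $G'$ are
independent with distribution function $\exp(-e^{-x})$. If
$a_0\ge\eps|\log\eps|^2$ and $\sigma^2|\log\eps|\to0$, all moments converge.
\item[(b)] If $0<\Gamma_\infty<\infty$, consider the Markov chain on $\{+,-\}$,
with time $u\in\mathbb R$, which starts in $+$ at $u=-\infty$ and leaves the
state $\pm$ at rate $\Gamma_\infty e^{\pm u}$. Let $u_1<u_2<\dots$ be its
finitely many jump times, and $Y=u_1-u_2+u_3-\dots$. Then
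$\cA/\sigma^2\Rightarrow Y+Y'$, with $Y'$ an independent copy of $Y$.
\item[(c)] If $\Gamma\to\infty$, then
$\sqrt\Gamma\,\cA/\sigma^2\Rightarrow\cN(0,\pi/4)$, and the first two moments
converge.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor}
Fix $A>\lc$. If $L=\log(\sigma^2/\eps)\to\infty$ and $\sigma^2|\log\eps|\to0$,
then
\[
\frac32-\E\cA\sim\frac{3^{4/3}}2\,\sigma^{4/3}L^{2/3},\qquad
\Var\cA\sim\frac{\pi^2}{4\cdot3^{1/3}}\,\sigma^{8/3}L^{-2/3}.
\]
\end{cor}

Both are proved in Section~\ref{secN}. The deficit therefore depends on the
frequency, and exceeds the reference value $c\sigma^{4/3}$ of
\cite[Theorem~2.5]{BG} by a diverging factor. This is compatible with the
inequalities proved there, in which the variance is bounded by
$C\sigma^{8/3}|\log\eps|^{4/3}$.

For fixed $A$ we have $\gamma_\infty\in\{-\infty,0,+\infty\}$, so the four
theorems cover every way in which $\eps$ and $\sigma$ can tend to zero. The two
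cases we do not treat are $N\to0$ with $\gamma_\infty=1$, where the
deterministic solution may follow the unstable branch, and $N\to0$ with
$\gamma_\infty=3$, where the jump occurs at the turning point and
$\mathsf c=0$. Our results are asymptotic, and do not replace the tail bounds
of \cite{BG} at fixed parameters.

\section{Preliminaries}\label{secP}

Write $\cA[s,t]=-\int_s^tx_u\lambda_u'\dd u$ and $\cB=\cA[0,1/2]$. Let $\tau_b$
be the first time at which $x$ reaches the level $b$. The distance to the fold
is $\ell=\lambda+\lc$. For $\ell>0$ put
\[
w(\ell)=\sqrt{\ell+a_0^+},\qquad \alpha(\ell)=\frac{\eps w(\ell)}{\ell^{3/2}},\qquad
h(\ell)=\frac{\sigma^2}{\ell^{3/2}} .
\]
The decreasing functions $\alpha$ and $h$ are the effective frequency and
temperature at distance $\ell$. We have $X_+-\xc\asymp a\asymp\sqrt\ell$ and
$X_+'=1/a$. Since $\lambda+A=\ell+a_0$,
\begin{equation}\label{leb}
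|\lambda_t'|\le Cw(\ell_t),\qquad
\mathrm{Leb}\{t\in[0,1]:0\le\ell_t\le L\}\le CL/w(L).
\end{equation}
Fix $\lambda_1=\min\{1/10,A_\infty/2\}$ and put $R=2H/\sigma^2$. For
$\lambda\le\lambda_1$ we have $X_+-X_0\asymp1-3X_0^2\asymp\sqrt\ell$ and
$R\asymp1/h(\ell)$.

It\^o's formula for even powers of $x$ and for $e^{x^2/\sigma^2}$ gives
\begin{equation}\label{apriori}
x_t=\Os(1),\qquad
\fP\Bigl\{\sup_{t\le1}|x_t|>C\Bigr\}\le\eps^{-1}e^{-1/\sigma^2}.
\end{equation}

The map $(t,x)\mapsto(t+1/2,-x)$ preserves \eqref{SDE} and the area. Every
statement about the upper well thus has a {\em mirror image} for the lower one.
Let $I=[7/10,M]$ with $M$ large. Suppose that a limit theorem for $\cB$ holds
uniformly in $x_0\in I$, and that $-x_{1/2}\in I$ with probability tending to
one. By the Markov property, the two half-periods then contribute independent
copies of the limit. All estimates below are uniform in $x_0\in I$.

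\begin{lemma}\label{lemN}
\hfill
\begin{itemize}
\item[(a)] If $\gamma_\infty>-\infty$, then $N_\infty$ is zero, positive and
finite, or infinite exactly when $\nu_\infty$ is.
\item[(b)] Let $\gamma_\infty=-\infty$, $N_\infty<\infty$ and $\rho=|a_0|$. Then
$\Gamma\to0$, $h(\rho)\to0$ and
$N\asymp\sqrt{h(\rho)}\,e^{-R(-A)}/\alpha(\rho)$.
\item[(c)] Let $N\to\infty$ and $\Gamma\to0$. Put $\rho=\ell_{t_*}$,
$R_*=R(\lambda_*)$ and $u_*=R_*-R(-\min\{A,\lc\})$. Then $N(1/4)\to0$,
$u_*\to\infty$ and
\begin{equation}\label{alphastar}
c\,h(\rho)e^{-R_*}\le\alpha(\rho)\le Ce^{-R_*}.
\end{equation}
For $t\in[1/4,1/2]$ with $\ell_t\ge0$, the ratio $N(t)/e^{R_*-R(\lambda_t)}$
tends to $1$ if $R(\lambda_t)-R_*$ stays bounded. It is at most $C$ for
$t\le t_*$ and at least $c$ for $t\ge t_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R_m=R(-\min\{A,\lc\})$, and regard $\mu=\lambda+A$ as a function of
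$u=R-R_m$. As $H'=X_+-X_0$ is increasing, $\mu$ is concave, increasing and
nonnegative. Hence
\begin{equation}\label{concave}
\min\{1,u/u'\}\le\mu(u)/\mu(u')\le\max\{1,u/u'\}.
\end{equation}
For $\lambda\le\lambda_1$ we have
$|\lambda'|=2\pi\sqrt{\mu(2A-\mu)}\asymp\sqrt\mu$ and
$k\dd\lambda=\sigma^2\omega e^{-R}\dd R$, where $\omega$ is a fixed positive
continuous function on $[-\lc,\lambda_1]$. The times with $\lambda>\lambda_1$
contribute $O(\Gamma e^{-c/\sigma^2})$ to $N$. So for $t\in[1/4,1/2]$ with
$\ell_t\ge0$,
\begin{equation}\label{Nint}
N(t)\sim\frac{\sigma^2}\eps\int_{R(\lambda_t)}^{R(\lambda_1)}
\frac{\omega e^{-R}}{|\lambda'|}\dd R .
\end{equation}
In particular $N(1/4)\asymp\Gamma$. By \eqref{concave} and $N=2N(1/2)$,
\begin{equation}\label{Norder}
N\asymp\frac{\sigma^2e^{-R_m}}{\eps\sqrt{\mu(1)}},\qquad
\mu(1)\asymp a_0^++\sigma^{4/3}(1+R_m)^{-1/3}.
\end{equation}
If $\gamma_\infty=+\infty$, this reads
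$N\asymp\min\{\nu^2,\nu^{4/3}\gamma^{1/3}\}$. If $\gamma_\infty$ is finite, it
gives $N\le C\nu^{4/3}$, and $N\asymp\nu^{4/3}$ when $\nu\ge c$. This proves
(a). In case (b), $\alpha=\eps/\rho\to0$ and
$N\asymp\alpha^{-1}h^{2/3}(1+R_m)^{1/6}e^{-R_m}$ with $R_m\asymp1/h$. Bounded
$N$ forces $h\to0$, and $N\ge\Gamma e^{c/\sigma^2}$ gives $\Gamma\to0$.

In case (c), $t_*>1/4$. If $u_*$ were bounded along a subsequence,
\eqref{concave}--\eqref{Norder} would give $N\le CN(t_*)=C$. So
$u_*\to\infty$, and $\mu(u)/\mu(u_*)\to1$ when $u-u_*$ is bounded. Dominated
convergence in \eqref{Nint} and the monotonicity of $\mu$ give the claims on
$N(t)$, together with
\begin{equation}\label{Rstar}
e^{-R_*}\asymp\eps\sqrt{\mu(u_*)}/\sigma^2 .
\end{equation}
Finally $c\,h(\rho)w(\rho)^2\le\mu(u_*)\le w(\rho)^2$. For $a_0<0$ the lower
bound follows from $\mu(u_*)\ge u_*/R'(\lambda_*)$. This gives
\eqref{alphastar}.
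\end{proof}

\section{The random motion inside a well}\label{secW}

\subsection{Tracking the stable branch}

We first remove the barrier. Let $r(\lambda)=\min\{X_+-\xc,1/5\}\asymp\sqrt\ell$
and $x^\flat=\xc+r/4$. Let $\tilde F(\cdot,\lambda)$ equal $F$ on
$[x^\flat,\infty)$, and the tangent of $F$ at $x^\flat$ to the left of this
point. Then $\partial_x\tilde F\le-\kappa\sqrt\ell$ everywhere.

Consider an interval $[t_0,t_1]$ of length at most $1$ on which
$\ell_m=\min\ell_t>0$, and an initial value with
$\xc+r/2\le x_{t_0}\le\xc+M'\sqrt{\ell_{t_0}}$. Starting from this value, let
$\tilde x$ solve \eqref{SDE} with drift $\tilde F$, and let $\xi$ solve
\eqref{SDE} with $\sigma=0$. Put
\[
T=\inf\{t:|\tilde x_t-\xi_t|\ge r(\lambda_t)/4\},\qquad
E=\eps+\Bigl(\sigma^2+\eps\sqrt{a_0^+}\Bigr)(1+|\log\ell_m|)^2 .
\]

\begin{prop}\label{propT}
There is $c_0>0$ such that the following holds if
$\alpha(\ell_m)+h(\ell_m)\le c_0$.
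\begin{itemize}
\item[(a)] $\xc+r/2\le\xi_t\le\xc+C\sqrt{\ell_t}$, and $x_t=\tilde x_t$ for
$t\le T$.
\item[(b)] With constants independent of $M'$,
\begin{equation}\label{exit}
\tilde x_t-\xi_t=\Os(\sigma\ell_t^{-1/4}),\qquad
\fP\{T\le t_1\}\le C\alpha(\ell_m)^{-1}e^{-\kappa/h(\ell_m)} .
\end{equation}
\item[(c)] $\int_{t_0}^{t_1}(\tilde x-\xi)\dd\lambda=\Os(\sigma\sqrt E)$ and
$\int_{t_0}^{T\wedge t_1}(x-X_+)\dd\lambda=\Os(E)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathcal E(t,s)=\exp(-\frac\kappa\eps\int_s^t\sqrt\ell)$. Each of the
finitely many products $f$ of powers of $\ell$ and $w$ used below satisfies
$\eps|\dot f|\le Cc_0\sqrt\ell f$. For small $c_0$ it follows that
$f_s\mathcal E(t,s)\le f_t\mathcal E(t,s)^{1/2}$, and likewise with $f_s$ and
$f_t$ exchanged. Hence
\begin{equation}\label{kernel}
\frac1\eps\int_{t_0}^t\mathcal E(t,s)\sqrt{\ell_s}f_s\dd s
+\frac1\eps\int_t^{t_1}\mathcal E(s,t)\sqrt{\ell_s}f_s\dd s\le Cf_t .
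\end{equation}

(a) At $x=\xc+r/2$ we have $F\ge3\ell/4$, while $\eps|\dot r|\le Cc_0\ell$. So
$\xi$ stays above this level, and $\tilde x\ge x^\flat$ up to time $T$. The
difference $\xi-X_+$ is contracted at rate at least $\kappa\sqrt\ell/\eps$ and
forced by $-\lambda'/a$. By \eqref{kernel},
\begin{equation}\label{lag}
|\xi_t-X_+(\lambda_t)|\le C\eps w(\ell_t)/\ell_t+C\sqrt{\ell_{t_0}}\,\mathcal E(t,t_0)
\le C\sqrt{\ell_t}.
\end{equation}

(b) The process $y=\tilde x-\xi$ has drift $-\hat a_ty/\eps$ with
$\hat a_t\ge\kappa\sqrt{\ell_t}$. The drift of
$\Psi=\exp(\kappa\sqrt\ell\,y^2/(2\sigma^2))$ is therefore at most
\[
\frac{\kappa\sqrt\ell}{2\eps}\,\Psi(1-\log\Psi)\le\frac{\kappa\sqrt\ell}{2\eps}(e-\Psi).
\]
Thus $\E\Psi_t\le e$, which gives the first claim. Cut $[t_0,t_1]$ into blocks
on which $\int\sqrt\ell/\eps=1$, the last one possibly shorter. On a block
where $\ell\asymp L$, the maximal inequality for $\Psi$ bounds the probability
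that $|y|$ reaches $r/4$ by $Ce^{-\kappa/h(L)}$. By \eqref{leb} there are at
most $C/\alpha(L)$ such blocks. Sum over dyadic $L\ge\ell_m$, using
$\alpha(L)^{-1}\le(L/\ell_m)^{3/2}\alpha(\ell_m)^{-1}$.

(c) Write the drift of $y$ as $(-\bar ay+n)/\eps$, where $\bar a=3\xi^2-1$ and
$|n|\le C(y^2+|y|^3)=\Os(\sigma^2/\sqrt\ell)$. Let $\eps\dot g=\bar ag+\lambda'$
with $g_{t_1}=0$. Then $|g|\le Cw/\sqrt\ell$ by \eqref{kernel}, and
\[
-\int_{t_0}^ty\dd\lambda=-\eps g_ty_t+\int_{t_0}^tgn\dd s+\sigma\sqrt\eps\int_{t_0}^tg\dd W .
\]
Dyadic summation in \eqref{leb} gives
$\int w/\ell\dd t\le C(1+|\log\ell_m|)$ and $\eps\int w^2/\ell\dd t\le CE$. So
the last two terms are $\Os(\sigma\sqrt E)$, uniformly in $t$. The first term
vanishes at $t_1$ and is $O(\eps)$ at $T$. Finally, \eqref{lag} gives
$\int|\xi-X_+||\lambda'|\dd t\le CE$, and $\sigma\sqrt E\le E$.
\end{proof}

\begin{remark}\label{land}
Suppose $x_\tau=-3/4$ at a stopping time $\tau\in[1/4,3/4]$. The mirror image
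of Proposition~\ref{propT} applies from time $\tau$, for as long as
$\lambda\le\lc-c$. Except with probability $C\eps^{-1}e^{-\kappa/\sigma^2}$, the
area accumulated is $-\int X_-\dd\lambda+\Os(\eps+\sigma^2)$. If $\tau\le1/2$,
then also $-x_{1/2}\in I$, since $\xi\le-3/4$ while $\lambda\le0$, and
$r/4\le1/20$.
\end{remark}

\subsection{Escape over the barrier}

Let $\rho$ be a bounded scale, and abbreviate $h=h(\rho)$,
$\alpha=\alpha(\rho)$, $w=w(\rho)$. Let $J=[t_0,t_1]$ have length at most $1$.
We assume that, for some fixed $K$,
\begin{equation}\label{window}
h\to0,\quad\alpha\le e^{-c/h},\quad\Gamma\le C,\qquad
\frac\rho K\le\ell_t\le K\rho\ \text{ and }\ \frac{\rho\,k(\lambda_t)}{\eps w}\le h^{-C}\ \text{ on }J .
\end{equation}
If $\rho\to0$, let $b$ be any level in $[-3/4,\xc-2\sqrt{K\rho}\,]$. If
$\rho\asymp1$, let $b=-1/2$. The initial value satisfies
$\xc\le x_{t_0}\le\xc+C\sqrt\rho$. If $\rho\asymp1$ and
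$\lambda_{t_0}\ge-\lambda_1$, we also allow $x_{t_0}=1/2$. Put
$\tau'=\tau_b\wedge t_1$, and define the free energy of the well by
\[
\Phi(\lambda)=V(X_+(\lambda))+\frac{\sigma^2}4\log a(\lambda).
\]

\begin{prop}\label{propW}
Under these assumptions the following hold.
\begin{itemize}
\item[(a)] $\fP\{\tau_b>t\}=\exp\{-(1+o(1))(N(t)-N(t_0))\}+O(e^{-c/h})$,
uniformly in $t\in J$.
\item[(b)] For fixed $\eta>0$, the expected time before $\tau'$ during which
$|x-X_+|\ge\eta\sqrt\rho$ is at most $(\rho/w)e^{-c_\eta/h}$.
\item[(c)] $\cA[t_0,\tau']=\Phi(\lambda_{\tau'})-\Phi(\lambda_{t_0})
+o(\sigma^2)+\Os(\rho e^{-c/h})$, where $o(\sigma^2)$ is a deterministic bound.
\item[(d)] If $b\ge\xc-C\sqrt\rho$, there is a function $\bar x$ of $\lambda$
alone such that
\[
\cA[t_0,\tau']=-\int_{t_0}^{\tau'}\bar x\dd\lambda
-\sigma\sqrt\eps\int_{t_0}^{\tau'}\frac{\lambda'}{a}\dd W+\oP(\sigma\sqrt{\eps w}).
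\]
\end{itemize}
\end{prop}

\begin{proof}
Put $Z=(x-\xc)/\sqrt\rho$, $l=\ell/\rho$ and $s=(t-t_0)w/\rho$. The range of $s$
is bounded, and so are the first two derivatives of $l(s)$. With
$U=V/\rho^{3/2}$,
\[
\mathrm dZ=-\alpha^{-1}U'(Z)\dd s+\sqrt{h/\alpha}\dd B,\qquad
U'(Z)=Z^2(x+2\xc)-l .
\]
Let $\mathcal L=\frac h2\partial_Z^2-U'\partial_Z$. Denote by $Z_b$ and $Z_+$
the images of $b$ and $X_+$, and by $Z^\sharp$ the point where $U$ is maximal
on $[Z_b,Z_+]$. It is Lipschitz in $l$, and it is the saddle when
$\lambda\le\lambda_1$. The function $U$ increases on $[Z_b,Z^\sharp]$, decreases
on $[Z^\sharp,Z_+]$, and then increases. Since $x+2\xc\ge2/5$ for $x\ge b$,
\begin{equation}\label{growth}
U(y)-U(Z)\ge(y-Z)\bigl(c(y^2+Z^2)-C\bigr)\qquad\text{for }Z_b\le Z\le y .
\end{equation}
It\^o's formula for powers of the positive part $Z^+$ gives $Z_s^+=\Os(1)$.

{\em Averaging.} Let $g(l,Z)$ satisfy $|g|+|\partial_lg|\le C(1+Z^+)$ on
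$[Z_b,\infty)$. Let $\bar g(l)$ be its mean for the weight $e^{-2U/h}$ on
$[Z^\sharp,\infty)$. Then $\mathcal L\phi=\bar g-g$ is solved by $\phi(0)=0$ and
\[
\phi'(Z)=\frac2h\int_Z^\infty(g-\bar g)(y)e^{2(U(Z)-U(y))/h}\dd y
=\frac2h\int_Z^{Z^\sharp}(g-\bar g)(y)e^{2(U(Z)-U(y))/h}\dd y .
\]
Use the first form for $Z\ge Z_+$ and the second for $Z\le Z_+$. The exponent
is then nonpositive. Differentiation in $l$ produces a factor $2(y-Z)/h$, a
term $\partial_l\bar g=O(1/h)$, and a boundary term at $Z^\sharp$. With
\eqref{growth} we obtain
$h|\phi'|+h^2|\partial_l\phi'|\le C(1+Z^+)/(1+Z^2)$, and so
$|\phi|+|\partial_l\phi|\le Ch^{-2}(1+Z^+)$. Let $s'$ be the image of $\tau'$.
For $u=1$ or $u=l'$, It\^o's formula for $\alpha u\phi$ gives
\begin{equation}\label{avg}
\int_0^{s'}u\,(g-\bar g)\dd s=\sqrt{h\alpha}\int_0^{s'}u\,\phi'\dd B+\Os(\alpha h^{-2})
=\Os(e^{-c/h}).
\end{equation}

For (b), let $g$ be a Lipschitz function of $Z-Z_+$ which vanishes on
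$[-\eta/2,\eta/2]$ and equals $1$ outside $[-\eta,\eta]$. Then
$\bar g\le e^{-c_\eta/h}$. For (c), take $g=x-\xc$. By Laplace's method the mean
of $x$ is
\[
\bar x=X_+-\frac{3\sigma^2X_+}{2a^2}+o(\sigma^2/\rho)=-\Phi'(\lambda)+o(\sigma^2/\rho).
\]
For (d), take $g=Z$, and note that $\rho^{3/2}\sqrt{h\alpha}=\sigma\sqrt{\eps w}$.
Near $Z_+$ we have $y-\bar g=U'(y)/U''(Z_+)+O((y-Z_+)^2+h)$. The first term can
be integrated exactly in the formula for $\phi'$, which yields
$\phi'(Z)=1/U''(Z_+)+O(|Z-Z_+|+\sqrt h)$ near $Z_+$. Elsewhere $|\phi'|\le C/h$.
By (b), $\E\int_0^{s'}(\phi'-1/U''(Z_+))^2\dd s\to0$. Since
$U''(Z_+)=a/\sqrt\rho$, (d) follows from \eqref{avg}.

{\em The escape time.} Define
\[
\mathsf p(Z)=\int_Z^\infty e^{2(U(Z)-U(y))/h}\dd y,\qquad
P=\int_{Z_b}^\infty\mathsf p,\qquad Q(Z)=\frac1P\int_{Z_b}^Z\mathsf p .
\]
Then $\mathcal LQ=-h/(2P)$. Let $\hat N(s)=\int_0^sh/(2P\alpha)$. For
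$\lambda\le\lambda_1$, Laplace's method and \eqref{growth} give
$h/(2P)\sim k(\lambda)/\sqrt\rho$, uniformly. As $P$ increases with $l$, the
times with $\lambda>\lambda_1$ contribute $O(e^{-c/\sigma^2})$ to both $\hat N$
and $N$. Therefore
\[
\hat N=(1+o(1))(N(t)-N(t_0))+O(e^{-c/h}),\qquad \hat N'\le h^{-C}.
\]

We have $P\ge ch^2e^{2(U(Z^\sharp)-U(Z_+))/h}\ge e^{c/h}$, whereas
$\int_Z^\infty\mathsf p\le Ce^{2(U(Z\wedge Z_+)-U(Z_+))/h}$ for $Z\ge Z^\sharp$.
Hence $1-Q\le e^{-c/h}$ at the initial point and near $Z_+$. Splitting the
integral for $\partial_l\mathsf p$ at a large fixed value of $y-Z$ gives
$0\le\partial_l\mathsf p\le C\mathsf p/h+C/(1+Z^2)$. Thus
$|\partial_lQ|\le C(1-Q)/h+e^{-c/h}$.

Let $\Sigma(s)$ be the probability that $Z_b$ has not been reached by time $s$.
Let $\bar Q(s)\le\Sigma(s)$ be the expectation of $Q(Z_s)$ on this event. By (b),
$\int(\Sigma-\bar Q)\dd s\le e^{-c/h}$, and by It\^o's formula
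\[
\bigl|\bar Q'+\hat N'\bar Q\bigr|\le h^{-C}(\Sigma-\bar Q)+Ce^{-c/h}.
\]
So $|\bar Q-e^{-\hat N}|\le e^{-c/h}$. As $\Sigma$ is decreasing, for $s\ge d$,
\[
\bar Q(s)\le\Sigma(s)\le\frac1d\int_{s-d}^s\Sigma\le e^{-\hat N(s-d)}+Ce^{-c/h}/d .
\]
Take $d=e^{-c/(2h)}$, and use $\Sigma\le1$ for $s<d$. This proves (a).
\end{proof}

\section{The large amplitude case}\label{secL}

\subsection{The transition time}

Assume $\gamma_\infty>-\infty$ and $\nu_\infty<\infty$. If
$\gamma_\infty=+\infty$, let $\tc\in(1/4,1/2)$ solve $\ell_{\tc}=0$. Otherwise
let $\tc=1/2$. The substitution
\[
t=\tc+\theta s,\quad \theta=\frac{\eps}{\sqrt3\delta},\qquad x=\xc+\delta Z,\qquad
\ell=\sqrt3\delta^2q_\eps(s)
\]
turns \eqref{SDE} into
\begin{equation}\label{scaled}
\mathrm dZ=\bigl[q_\eps(s)-Z^2(1+\delta Z/\sqrt3)\bigr]\dd s+\nu\dd B .
\end{equation}
By \eqref{delta}, $q_\eps\to q$ locally in $C^2$. We realize all these equations
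with one two-sided Brownian motion $B$. Let $\tau=\tau_{-3/4}$, and let $s_\tau$
be its image. For large fixed $K$, Proposition~\ref{propT} applies up to
$s=-K$, and
\begin{equation}\label{exitK}
\fP\{T\le\tc-K\theta\}\le CK^2e^{-\kappa K^{3/2}/\nu^2}.
\end{equation}

\begin{lemma}\label{lemF}
As $K\to\infty$, the solutions $Z^{(K)}$ of \eqref{Ric} started from $+\infty$
at time $-K$ decrease to a solution $Z^\infty$. Their explosion times decrease
to its explosion time $S\in(-\infty,\infty]$. In probability, $Z\to Z^\infty$
locally uniformly on $(-\infty,S)$, and $s_\tau\to S$.
\end{lemma}

\begin{proof}
We begin with a pathwise observation. Suppose that solutions of \eqref{scaled}
converge, at some fixed time, to the value of a solution of \eqref{Ric}. Since
$Z-\nu B$ solves an ordinary differential equation, they converge locally
uniformly until the limit explodes. Their hitting times also converge to the
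explosion time. Indeed, above the level $x=-3/4$ and on bounded time intervals,
the drift is at most $C-cZ^2$. If $Z\le-L$ at time $s_1$, with $L$ large
compared with the oscillation of $B$, then $Y=Z-\nu(B-B_{s_1})$ satisfies
$Y'\le-cY^2$. The level is therefore reached within a time $C/L$. The same
argument applies to sequences of solutions of \eqref{Ric}.

Now let $K>K'$ be large, and let $\hat Z$ solve \eqref{Ric} with
$\hat Z_{-K}=Z_{-K}$. On the event $\{T>\tc-K'\theta\}$, the value $Z_{-K}$ is
bounded and $Z\ge1$ on $[-K,-K']$. So, up to an event of vanishing probability,
$\hat Z$ is uniformly close to $Z$ on this interval, and $\hat Z\ge0$. The
difference $d=Z^{(K)}-\hat Z\ge0$ satisfies $d'=-(Z^{(K)}+\hat Z)d\le-d^2$. Thus
$0\le d(-K')\le1/(K-K')$.

Let $\eps\to0$ and then $K\to\infty$. Outside an event whose probability is
bounded as in \eqref{exitK} with $K'$ in place of $K$, the decreasing limit
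$Z^\infty$ is nonnegative up to $-K'$, and $Z_{-K'}\to Z^\infty_{-K'}$ in
probability. Apply the first observation from time $-K'$, and let
$K'\to\infty$.
\end{proof}

The lemma includes the case $\sigma=0$. The bound on $d$ shows that
$Z^\infty=\psi'/\psi$ when $\nu_\infty=0$.

We use the following result \cite[Theorem~1.2]{RRV}. For every real $y$, the
probability $\fP\{-TW_\beta>y\}$ equals the probability that the solution of
\begin{equation}\label{RRV}
\mathrm dp_u=(u-p_u^2)\dd u+\frac2{\sqrt\beta}\dd B_u,\qquad p_{-y}=+\infty,
\end{equation}
never explodes. In \eqref{RRV} the well deepens with time, whereas ours
disappears. The two problems are related by time reversal.

\begin{lemma}\label{lemTW}
If $q(s)=-s$ and $\nu_\infty=2/\sqrt\beta$, then $S$ has the law of $-TW_\beta$.
\end{lemma}

\begin{proof}
For a fixed path $B$, solutions of \eqref{Ric} are of the form $f'/f$, where
$(f,f'-\nu_\infty Bf)$ solves a linear system with continuous coefficients and
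zero trace. Wronskians are constant, so Sturm's separation theorem holds. The
solution vanishing at $-K$ has no zero in $(-K,y]$ if and only if the solution
$\tilde f$ vanishing at $y$ has no zero in $[-K,y)$. Moreover,
$p_u=-\tilde f'(-u)/\tilde f(-u)$ solves \eqref{RRV} for the reversed Brownian
motion. Hence $Z^{(K)}$ survives until $y$ with the same probability as $p$
survives until $K$. Let $K\to\infty$.
\end{proof}

\subsection{The area at the threshold}

Let $\gamma_\infty=+\infty$. Apply Proposition~\ref{propT} on $[0,t_1]$, where
$t_1<\tc$, and put $T'=T\wedge t_1$. Recall that
\[
\int_{-\lc}^AX_+\dd\lambda+\int_{-A}^{-\lc}X_-\dd\lambda=\Delta(-\lc)=\frac34,
\qquad X_-(-\lc)=-2\xc .
\]
On $\{1/4\le\tau\le1/2\}$, and outside the exceptional event of
Remark~\ref{land}, we obtain
\begin{equation}\label{decomp}
\cB=\frac34-\sqrt3\,\ell_\tau-\int_{T'}^\tau(x-\xc)\dd\lambda
+O(\ell_{T'}^{3/2}+\ell_\tau^2)+\Os(E).
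\end{equation}
The following crude bound will give uniform integrability.

\begin{lemma}\label{lemU}
Let $a_0\ge\eps|\log\eps|^2$ and $\sigma^2|\log\eps|\to0$. Let $\rho\to0$
satisfy $h(\rho)\le C$ and $ce^{-C/h(\rho)}\le\alpha(\rho)\le C$. Then
$\cA=3/2+\Os(\rho)$.
\end{lemma}

\begin{proof}
The hypotheses imply $\eps\le C\delta^2\le C\rho$. By \eqref{apriori}, we may
discard events whose probability is smaller than every power of $\eps$. These
include $\{\tau<1/4\}$, $\{\sup|x|>C\}$ and the event in Remark~\ref{land}.

Choose $\ell_{t_1}=K\rho$ with $K$ large, so that $E\le C\rho$. For
$L\ge K\rho$, \eqref{exit} gives
$\fP\{\ell_{T'}>L\}\le C\exp(-c(L/\rho)^{3/2})$. Thus $\ell_{T'}=\Os(\rho)$.

On $[\tc+\theta,1/2]$ we have $\ell\le-c\delta^2$, so $x$ is dominated by the
process frozen at $\ell=-c\delta^2$. For that process,
$V(y)-V(x)\ge c(y-x)(\delta^2+(x-\xc)^2)$ whenever $y\ge x\ge-3/4$. From any
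starting point, its mean time to reach $-3/4$ is at most
\[
\frac{2\eps}{\sigma^2}\int_{-3/4}^\infty\int_x^\infty e^{2(V(x)-V(y))/\sigma^2}\dd y\dd x
\le C\eps\int\frac{\mathrm dx}{\delta^2+(x-\xc)^2}\le C\theta .
\]
The Markov property gives $\fP\{\tau>\tc+\theta s\}\le Ce^{-cs}$ as long as
$\tc+\theta s\le1/2$. Since
$(1/2-\tc)/\theta\ge c(a_0/\eps)^{2/3}\ge c|\log\eps|^{4/3}$, the event
$\{\tau>1/2\}$ can be discarded too. The negative part of $\ell_\tau$ is then
$\Os(v\theta)=\Os(\delta^2)$. Now \eqref{decomp} gives $\cB=3/4+\Os(\rho)$, and
the second half-period is the mirror image of the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmT}(a)]
Take $t_1=\tc-K\theta$. Since $\gamma\to\infty$, we have $\eps=o(\delta^2)$ and
$E=o(\delta^2)$. By Lemmas~\ref{lemF} and~\ref{lemTW}, $s_\tau$ is tight, so
$\tau<1/2$ with probability tending to one. The difference $x-\xc$ is bounded
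by \eqref{apriori} and tends to zero at each $s<S$. On $\{T>t_1\}$ the integral
in \eqref{decomp} is therefore $\oP(\delta^2)$. Letting $K\to\infty$ and using
\eqref{exitK}, we get $(\cB-3/4)/(3\delta^2)\Rightarrow S$. Now use
Lemma~\ref{lemTW} and add the two half-periods, noting that
$3\delta^2=3^{1/3}(\eps v)^{2/3}$. Lemma~\ref{lemU} with $\rho=\delta^2$ gives
the convergence of moments.
\end{proof}

\subsection{The area below the threshold}

During the jump, a small shift in time produces a large displacement in $x$.
This is what restricts the estimates on $x-\xi$ in \cite{BG}. We measure the
shift in time instead.

\begin{proof}[Proof of Theorem~\ref{thmII}]
Here $\nu\to0$, and the scale of the theorem is
$\delta^2\nu\asymp\sigma\sqrt\delta$. We call an event negligible if its
probability is $O(\nu^p)$ for every $p$. Fix a large $K$. By \eqref{exitK} and
Proposition~\ref{propT}(c), outside a negligible event, the area up to $s=-K$
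differs from the deterministic one by $\Os(\sigma\sqrt E)$. This is of smaller
order, since $E=o(\delta)$.

{\em The phase.} Let $\zeta$ be the deterministic solution of \eqref{scaled}.
Let $s_b\to S_0$ be the time at which it reaches the level $Z_b$ corresponding
to $x=-3/4$. Put $\Omega=\psi'^2-q\psi^2$, so that
$-(\psi'/\psi)'=\Omega/\psi^2$. We have $\Omega'=-q'\psi^2$,
$\Omega(-\infty)=0$ and $\Omega(S_0)=\psi'(S_0)^2$. As $q'$ changes sign at most
once, from negative to positive, $\Omega>0$ on $(-\infty,S_0]$. By
Lemma~\ref{lemF} for bounded $\zeta$, and by \eqref{scaled} for large
$|\zeta|$,
\[
\mathsf u:=-\zeta'\asymp1+\zeta^2\qquad\text{on }[-K-1,s_b].
\]
Let $\Theta$ be the inverse function of $\zeta$, and regard $\mathsf u$ as a
function of $Z$. Then $\Theta'=-1/\mathsf u$. Differentiating \eqref{scaled}
gives $|\mathrm d\mathsf u/\mathrm dZ|\le C(1+|Z|)$, and so
$|\Theta''|\le C(1+|Z|)^{-3}$.

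The phase $\varphi_s=\Theta(Z_s)-s$ satisfies
\begin{equation}\label{phase}
\mathrm d\varphi=\frac{q_\eps(s+\varphi)-q_\eps(s)}{\mathsf u(Z)}\dd s
-\frac\nu{\mathsf u(Z)}\dd B+\frac{\nu^2}2\Theta''(Z)\dd s .
\end{equation}
We run this equation from $s=-K$ until $s_\tau$, or until $|\varphi|$ reaches a
small fixed constant. This time interval is bounded. By \eqref{exit},
$Z_{-K}-\zeta_{-K}=\Os(\nu)$, with constants independent of $K$. The
inequalities of Gronwall and Burkholder give $\sup|\varphi|=\Os(\nu)$. Outside a
negligible event the equation therefore runs until $s_\tau$, and
$s_\tau-s_b=-\varphi_{s_\tau}$.

The coefficient $1_{\{s<s_\tau\}}/\mathsf u(Z_s)$ is bounded, and converges in
probability to $1_{\{s<S_0\}}\psi^2/\Omega$. By Gronwall's inequality again,
$\varphi/\nu$ differs by $\oP(1)$ from the solution, with the same initial
value, of
\[
\mathrm d\bar\varphi=\frac{q'\psi^2}\Omega\bar\varphi\dd s-\frac{\psi^2}\Omega\dd B,
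\qquad\text{that is,}\qquad \mathrm d(\Omega\bar\varphi)=-\psi^2\dd B .
\]
The initial value of $\Omega\bar\varphi$ is $\psi(-K)^2\OP(1)$, which vanishes
as $K\to\infty$. Hence
\begin{equation}\label{shift}
\frac{s_\tau-s_b}\nu\Rightarrow\frac1{\psi'(S_0)^2}\int_{-\infty}^{S_0}\psi^2\dd B .
\end{equation}

{\em The area during the jump.} This area equals
$-\sqrt3\delta^2\int_{-K}^{s_\tau}(\xc+\delta Z)q_\eps'\dd s$. The term $\xc$
contributes $-\delta^2(q'(S_0)+o(1))(s_\tau-s_b)$ to the deviation from the
deterministic value. For the other term, let
$\Xi'(Z)=Zq_\eps'(\Theta)\Theta'$. Both $\Xi'$ and $\Xi''$ are bounded, and
\[
\mathrm d\,\Xi(Z)=Zq_\eps'(\Theta)\dd s+\Xi'\,\bigl(q_\eps(s)-q_\eps(\Theta)\bigr)\dd s
+\nu\,\Xi'\dd B+\tfrac12\nu^2\Xi''\dd s .
\]
Since $\Xi(Z_b)-\Xi(\zeta_{-K})=\int_{-K}^{s_b}\zeta q_\eps'\dd s$, it follows that
\[
\delta\Bigl|\int_{-K}^{s_\tau}Zq_\eps'\dd s-\int_{-K}^{s_b}\zeta q_\eps'\dd s\Bigr|
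\le\Os(\delta\nu)+C\sup|\varphi|\int_{-K}^{s_\tau}\delta|Z|\dd s .
\]
As $\delta|Z|$ is bounded and tends to zero for $s<S_0$, this is both
$\Os(\nu)$ and $\oP(\nu)$.

{\em The area after the jump.} Suppose first that $\gamma_\infty>3$, so that
$1/2-\tau\ge c\theta$. Let $\mathcal D(t)$ be the deterministic area on
$[t,1/2]$ for the solution starting at $b=-3/4$ at time $t$. By the mirror
image of Proposition~\ref{propT},
$\cA[\tau,1/2]=\mathcal D(\tau)+\Os(\sigma\sqrt\eps)$ outside a negligible
event. Let $\mathcal J(u,t)\le e^{-\kappa(u-t)/\eps}$ be the derivative of the
deterministic flow. Then
\[
\mathcal D'(t)=b\lambda_t'+\frac{F(b,\lambda_t)}\eps\int_t^{1/2}\mathcal J(u,t)\lambda_u'\dd u .
\]
On the time scale $\eps$ the solution converges to that of
$\dot x=F(x,-\lc)$, for which $F(b)\int_0^\infty\mathcal J=-2\xc-b$. Also
$\eps=o(|\lambda_t'|)$ near the jump, because $q'(S_0)\neq0$. By dominated
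convergence, $\mathcal D'(t)\sim-2\xc\lambda_t'$. Adding the contributions,
\begin{equation}\label{halfII}
\cB-\cB^{\det}=-3\delta^2q'(S_0)(s_\tau-s_b)+\oP(\delta^2\nu),
\end{equation}
and the left side is $\Os(\delta^2\nu)$ outside a negligible event.

{\em The second half-period.} It starts from $x_{1/2}$, and
\[
x_{1/2}-\xi_{1/2}=\Os\bigl(\sigma+\nu(\theta/\eps)e^{-c\theta/\eps}\bigr)=\Os(\nu).
\]
The map $x_0\mapsto\cB^{\det}$ has Lipschitz constant $O(\eps^2)$ on $I$. Indeed,
$|\lambda_t'|\le Ct$ and $\mathcal J(t,0)\le e^{-\kappa t/\eps}$ for
$t\le1/4$, and the later expansion is at most
$e^{C\theta/\eps}=e^{o(1/\eps)}$. The random starting point thus changes the
centring by $\Os(\eps^2\nu)$ only. Now \eqref{shift} and \eqref{halfII} prove the
limit law with $j=2$. On the negligible events we use Lemma~\ref{lemU} with
$\rho=\delta^2$, both for $\cA$ and for $\cA^{\det}$, and H\"older's inequality.
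This gives the convergence of moments.

{\em The case $1<\gamma_\infty<3$.} The jump now occurs after time $1/2$, and we
define $\mathcal D(t)$ by integrating up to time $1$. The mirror image of
Proposition~\ref{propT} applies up to $1-K\theta$. On $[1-K\theta,1]$ the
rescaled deterministic solution stays bounded, because $S_0>0$. By Gronwall's
inequality, $x$ deviates from it by $\OP(\delta\nu)$, which contributes
$\OP(\delta^3\nu)$ to the area. Moreover $\mathcal J(u,t)\le e^{-c/\eps}$ for
$u\ge3/4$, so the formula for $\mathcal D'$ is unchanged. Hence \eqref{halfII}
holds for $\cA-\cA^{\det}$, and $j=1$.
\end{proof}

\section{The large noise regime}\label{secN}

Observe that
\begin{equation}\label{drop}
\mathcal G(\lambda):=\Phi(\lambda)-\Phi(-\lambda)
=\Delta(\lambda)+\frac{\sigma^2}4\log\frac{a(\lambda)}{a(-\lambda)}
=\frac{\sigma^2}2\log\frac{k(\lambda)}{k(-\lambda)} .
\end{equation}
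This is the free energy lost in a jump from the upper to the lower well.

\subsection{One transition per half-period}

\begin{proof}[Proof of Theorem~\ref{thmIII}(a)]
We use the notation of Lemma~\ref{lemN}(c). By \eqref{alphastar},
$e^{-C/h}\le\alpha\le e^{-c/h}$, and $\varsigma\asymp\rho h$. Define
$t_2\in(t_*,1/2)$ by
\[
R(\lambda_{t_2})=R_*-\min\{2\log R_*,u_*/2\}.
\]
Then $N(t_2)\to\infty$ and $\ell_{t_2}\asymp\rho$. For $t\le t_2$ and
$\ell_t\le K\rho$ we have $\rho k/(\eps w)\le CR_*^2/h$, so \eqref{window}
holds.

{\em Suppose $\rho\to0$.} By \eqref{alphastar}, this is equivalent to
$\sigma^2|\log\eps|\to0$. Choose $t_1<1/2$ with $\ell_{t_1}=K\rho$, and $K$ so
large that the bound \eqref{exit} on $[0,t_1]$ is at most $e^{-1/h}$. Apply
Proposition~\ref{propW} on $[t_1,t_2]$ with $b=-3/4$, and put $\tau=\tau_b$. By
Lemma~\ref{lemN}(c),
\begin{equation}\label{gumbel}
\fP\{R(\lambda_\tau)-R_*\le x\}\to\exp(-e^{-x}).
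\end{equation}
Propositions~\ref{propT}(c) and~\ref{propW}(c) and Remark~\ref{land} give
\[
\cB=\mathcal G(\lambda_\tau)+\Os(E+\rho e^{-c/h})
\]
on $\{\tau\le t_2\}$, outside an event of probability $O(e^{-c/h})$. The error is
of smaller order than $\varsigma$, because $\eps\le\alpha\rho$ and
$\sigma^2+\eps\sqrt{a_0^+}\le2h\rho^{3/2}$. Next,
$\mathcal G'=-(X_+-X_-)+O(\sigma^2/\rho)$ and $R'=2(X_+-X_0)/\sigma^2$. Hence
\begin{equation}\label{linear}
\mathcal G(\lambda_\tau)-\mathcal G(\lambda_*)=-\varsigma\,(R(\lambda_\tau)-R_*)(1+\oP(1)).
\end{equation}
Since $\cA_*=2\mathcal G(\lambda_*)$, adding the two half-periods gives the limit
law.

Under the additional hypotheses, $u_*=R_*$ and $N(t_2)\ge cR_*^2$. So
$\fP\{\tau>t_2\}\le e^{-c/h}$. On $\{t_1\le\tau\le t_2\}$, the variable
$|R(\lambda_\tau)-R_*|$ is at most $C/h$. By Proposition~\ref{propW}(a) and
Lemma~\ref{lemN}(c), it exceeds $x$ with probability at most
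$Ce^{-x}+e^{-c/h}$. Thus $\cA-\cA_*=\Os(\varsigma)$ outside an event of
probability $O(e^{-c/h})$. On that event we use
$\cA-\cA_*=\Os(\rho)=\Os(\varsigma/h)$, from Lemma~\ref{lemU}, and H\"older's
inequality. All moments are therefore bounded, and converge.

{\em Suppose $\rho\asymp1$.} Let $\tau_1<\tau_2<\dots$ be the successive times at
which $x$ reaches $-1/2,\,1/2,\,-1/2,\dots$. Apply Proposition~\ref{propW} on
$[0,t_2]$, its mirror image on $[\tau_1,t_2+1/2]$, and the proposition again on
$[\tau_2,1]$. The integrated rate of return on $[\tau_1,1/2]$ and on
$[\tau_2,1]$ is at most $N(1/4)\to0$. With probability tending to one there are
therefore exactly two transitions. By the strong Markov property,
$\lambda_{\tau_1}$ and $-\lambda_{\tau_2}$ asymptotically obey \eqref{gumbel}
independently. The free energies in Proposition~\ref{propW}(c) telescope, so
\[
\cA=\mathcal G(\lambda_{\tau_1})+\mathcal G(-\lambda_{\tau_2})+\oP(\sigma^2).
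\]
Since $\varsigma\asymp\sigma^2$, we conclude by \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\Gamma\to0$ and $\rho\to0$, and \eqref{Rstar} gives $R_*\sim L$. Near the
fold, $X_+-X_0\sim2\cdot3^{-1/4}\sqrt\ell$. Hence
$\rho\sim\frac14 3^{5/6}(\sigma^2L)^{2/3}$, $3/2-\cA_*\sim2\sqrt3\rho$ and
$\varsigma\sim\frac12 3^{1/3}\sigma^{4/3}L^{-1/3}$. Finally
$\Var(G+G')=\pi^2/3$.
\end{proof}

\subsection{The disappearance of hysteresis}

\begin{proof}[Proof of Theorem~\ref{thmIII}(b)]
On the first half-period put $\lambda=-\sigma^2u/2$. Uniformly for bounded $u$,
\[
\eps^{-1}k(\pm\lambda)\dd t=(1+o(1))\Gamma e^{\pm u}\dd u,\qquad
\mathcal G(\lambda)=\sigma^2(u+o(1)).
\]
The second half-period is the mirror image. Define $\tau_1,\tau_2,\dots$ as
above. To each sojourn apply Proposition~\ref{propW} or its mirror image, with
$\rho=1$. We end the interval $J$ at time $1$ or, if earlier, when the escape
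rate in the variable $u$ reaches $\Gamma/\sigma$. Then \eqref{window} holds, and
in the latter case the sojourn has ended before with probability tending to
one.

Outside the two windows $|u|\le K$, the integrated rate of leaving the deeper
well is at most $Ce^{-K}+o(1)$. By Proposition~\ref{propW}(a), the strong Markov
property and induction on $i$, the times $\tau_i$ converge jointly, in the
variable $u$, to the jump times of two independent copies of the chain. Each
copy makes an odd, finite number of jumps. By Proposition~\ref{propW}(c),
$\cA=\sum_i(-1)^{i-1}\mathcal G(\lambda_{\tau_i})+\oP(\sigma^2)$, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIII}(c)]
Put $T_0=e^{1/(2\sigma^2)}$ and $\mathsf s^2=\eps\sigma^2T_0\asymp\sigma^4/\Gamma$.
Then $\eps T_0=o(\mathsf s)$. Let $\varpi_\lambda$ be the probability density
proportional to $e^{-2V/\sigma^2}$ on $\mathbb R$, and let $\bar g$ now denote
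the mean of $g$ for this density.

Suppose $|g|+\sigma^2|\partial_\lambda g|\le C(1+|x|)$. The equation
$\frac{\sigma^2}2\chi''+F\chi'=\bar g-g$ is solved by $\chi(0)=0$ and
\[
\chi'(x)=\frac2{\sigma^2}\int_x^{\pm\infty}(g-\bar g)(y)e^{2(V(x)-V(y))/\sigma^2}\dd y,
\]
with either sign. Choose the sign leading away from the global minimum of $V$.
The exponent is then at most $R(-|\lambda|)$, where $R=0$ beyond the fold. Both
$|\chi'|$ and $\sigma^2|\partial_\lambda\chi'|$ are bounded by the same integral
with $C(1+|y|)(1+|y-x|)$ in place of $g-\bar g$. Integrating over $x$ gives
$Ce^{R(-|\lambda|)}$ for $|\lambda|\le\lambda_1$, by Laplace's method, and
$C\sigma^{-2}e^{R(-\lambda_1)}$ otherwise. So for a small $c$,
\[
|\chi|+\sigma^2|\partial_\lambda\chi|\le C\mathsf T,\qquad
\mathsf T(\lambda)=T_0e^{-c|\lambda|/\sigma^2},\qquad
\int_0^1\mathsf T(\lambda_t)\dd t\le C\sigma^2T_0 .
\]

Let $f_t$ be deterministic with $|f|+\sigma^2|f'|\le C$. Put
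$Y_t=\eps f_t\chi(\lambda_t,x_t)=O(\eps T_0)$, and let $M$ be its martingale
part. It\^o's formula for $Y$ and for $Y^2$ gives
\begin{align}
\int_0^1f(g-\bar g)\dd t&=M_1+O(\eps T_0),\label{ito1}\\
\langle M\rangle_1&=2\eps\int_0^1f^2\chi\,(g-\bar g)\dd t-2\int_0^1Y\dd M+O(\eps^2T_0^2).\label{ito2}
\end{align}
By \eqref{ito2} and \eqref{apriori}, $\E\langle M\rangle_1\le C\mathsf s^2$. So
\eqref{ito1} has $L^2$-norm $O(\mathsf s)$, and the last two terms of
\eqref{ito2} have $L^2$-norm $o(\mathsf s^2)$.

Take $g=x$ and $f=\lambda'$. As $\int\bar x\dd\lambda=0$ over a period,
$\cA=-M_1+o(\mathsf s)$. To the first integral in \eqref{ito2} we apply the
bound on \eqref{ito1}, with $2\chi(x-\bar x)/\mathsf T$ as the function $g$ and
$\lambda'^2\mathsf T/T_0$ as the weight $f$. Up to $o(\mathsf s^2)$ in $L^2$,
\[
\langle M\rangle_1=\eps\int_0^1\lambda_t'^2\,\Lambda(\lambda_t)\dd t,\qquad
\Lambda=2\,\overline{\chi(x-\bar x)}=\frac4{\sigma^2}\int
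\Bigl(\int_x^\infty(y-\bar x)\varpi_\lambda(y)\dd y\Bigr)^2\frac{\mathrm dx}{\varpi_\lambda(x)} .
\]
For $\lambda=-\sigma^2u/2$, the outer integral concentrates at $x=0$. There the
inner integral tends to $1/(2\cosh^2u)$, and $1/\varpi_\lambda$ has mass
asymptotic to $\sqrt2\pi\sigma^2T_0\cosh u$. Hence
$\Lambda/T_0\to\sqrt2\pi/\cosh^3u$, and $\Lambda\le C\mathsf T$. By dominated
convergence,
\[
\langle M\rangle_1=(\sqrt2\,\pi^3A+o(1))\,\mathsf s^2=(1+o(1))\frac{\pi\sigma^4}{4\Gamma}
\qquad\text{in }L^2 .
\]
The central limit theorem for continuous martingales completes the proof.
\end{proof}

\section{The small amplitude case}\label{secS}

\subsection{Gaussian fluctuations}

We first treat the process without barrier. Let $\tilde m(\lambda)$ be the mean
of the invariant measure for the frozen drift $\tilde F(\cdot,\lambda)$.

\begin{lemma}\label{lemG}
In Proposition~\ref{propT}, assume $a_0\le C\eps$. Let $[t_0,t_1]$ be $[0,1]$,
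$[0,t_-]$ or $[t_+,1]$, where $t_-\le1/2\le t_+$ and $\ell_{t_\pm}\to0$. Then
$\tilde\cA=-\int_{t_0}^{t_1}\tilde x\dd\lambda$ satisfies
\begin{align}
\Bigl\|\tilde\cA-\E\tilde\cA+\sigma\sqrt\eps\int_{t_0}^{t_1}\frac{\lambda'}a\dd W\Bigr\|_{L^2}
&=o(\sigma\sqrt\eps),\label{G1}\\
\E\tilde\cA&=-\int_{t_0}^{t_1}\tilde m\dd\lambda+\eps\int_{t_0}^{t_1}\frac{\lambda'^2}{a^2}\dd t+o(\eps).\label{G2}
\end{align}
\end{lemma}

\begin{proof}
Here $\ell\ge c\eps$ and $|\lambda'|\le C\sqrt\ell$. By \eqref{exit} and
\eqref{lag}, $\tilde x_t-X_+(\lambda_t)\to0$ in probability at all interior
times other than $1/2$. The Malliavin derivative of $\tilde\cA$ at time $s$ is
\[
-\frac\sigma{\sqrt\eps}\int_s^{t_1}\lambda_t'
\exp\Bigl(\frac1\eps\int_s^t\partial_x\tilde F(\tilde x_u,\lambda_u)\dd u\Bigr)\dd t .
\]
After division by $\sigma\sqrt\eps$, it is bounded, by \eqref{kernel}. For
almost every $s$ it differs from $-\lambda_s'/a(\lambda_s)$ by $\oP(1)$. The
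Gaussian Poincar\'e inequality bounds the variance of a functional by the
expected squared $L^2$-norm of its derivative. This gives \eqref{G1}.

For \eqref{G2}, fix $t$. Let $\hat x$ be the stationary solution for the drift
$\tilde F(\cdot,\lambda_t)$, driven by the same noise. Then $e=\tilde x-\hat x$
satisfies
\[
\eps\dot e_s=-\hat a_se_s+\tilde F(\tilde x_s,\lambda_s)-\tilde F(\tilde x_s,\lambda_t),
\qquad\hat a_s\ge\kappa\sqrt{\ell_t}.
\]
The forcing equals $\lambda_s-\lambda_t$ unless $\tilde x_s$ lies below one of
the two levels $x^\flat$. These levels differ by at most
$C|\lambda_s-\lambda_t|/(\sqrt{\ell_s}+\sqrt{\ell_t})$, and
$\tilde x_s-\xc=\Os(\sqrt{\ell_s})$. So the forcing is always
$\Os(|\lambda_s-\lambda_t|)$. Since
$|\lambda_s-\lambda_t|\le C\sqrt{\ell_t}(t-s)+C(t-s)^2$, its contribution to
$e_t$ is $\Os(\eps/\sqrt{\ell_t})$. For almost every $t$, dominated convergence
shows that this contribution has mean $-\eps\lambda_t'/a^2+o(\eps)$.

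The initial value contributes
$\Os((\sqrt{\ell_{t_0}}+\sqrt{\ell_t})e^{-\kappa\sqrt{\ell_t}(t-t_0)/\eps})$ to
$e_t$. Its integral against $|\lambda_t'|$ is $O(\eps^2)$ if $t_0=0$, and
$O(\eps\sqrt{\ell_{t_+}})$ if $t_0=t_+$. Now integrate
$\E\tilde x_t=\tilde m(\lambda_t)+\E e_t$ against $-\lambda_t'$, again with
dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmI}]
Suppose first that $\gamma_\infty=-\infty$, and let $\rho=|a_0|=\min\ell$. By
Lemma~\ref{lemN}(b), $h\to0$ and $\alpha\ge e^{-C/h}$. Let $\kappa$ be the
constant in \eqref{exit}. Along subsequences, one of the following three cases
occurs, and the fourth case covers finite $\gamma_\infty$.

{\em Case 1: $\alpha\ge e^{-\kappa/(2h)}$.} By \eqref{exit}, $x=\tilde x$ on
$[0,1]$ with probability tending to one. Lemma~\ref{lemG} gives the result with
$m=\E\tilde\cA$, because $\int\tilde m\dd\lambda=0$. The additional hypothesis
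of the theorem implies that we are in this case. It also makes $\fP\{T\le1\}$
smaller than every power of $\sigma\eps$, since $\sigma^2\ge h\eps^{3/2}$. This
gives the claims on mean and variance.

{\em Case 2: $\alpha<e^{-\kappa/(2h)}$ and $\rho\asymp1$.} By
Lemma~\ref{lemN}(b), \eqref{window} holds on $[0,1]$. By
Proposition~\ref{propW}(a), $\fP\{\tau_b\le1\}\to0$, and part (d) gives the limit
law. We may take $m=\eps D$, which is $o(\sigma\sqrt\eps)$.

{\em Case 3: $\alpha<e^{-\kappa/(2h)}$ and $\rho\to0$.} Choose $K$ so large that
\eqref{exit} tends to zero for $\ell_m\ge K\rho/2$. Apply
Proposition~\ref{propW} on $\{\ell\le K\rho\}$, with $b=\xc-2\sqrt{K\rho}$. By
(a), the level $b$ is reached with vanishing probability. By (b), there is a
deterministic $t_+>1/2$ with $K\rho/2\le\ell_{t_+}\le K\rho$, at which
$|x-X_+|\le\eta\sqrt\rho$ with probability tending to one. For small $\eta$,
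Proposition~\ref{propT} can be restarted at that time. Let $t_-=1-t_+$. By (d),
applied on $[t_-,t_+]$,
\[
\cA[t_-,t_+]=\OP(\sigma\sqrt{\eps w})=\oP(\sigma\sqrt\eps).
\]
On $[t_+,1]$, replace the initial value $x_{t_+}$ by the deterministic value
$x^*=X_+(\lambda_{t_+})$. By \eqref{kernel}, this changes $\tilde\cA$ by at most
$C\eps|x_{t_+}-x^*|\le C\eps\sqrt\rho=o(\sigma\sqrt\eps)$. Now apply
Lemma~\ref{lemG} on $[0,t_-]$ and on $[t_+,1]$. The two integrals of $\tilde m$
cancel, and the result follows.

{\em Case 4: $\gamma_\infty<1$ is finite.} Then $\nu\to0$. Take
$t_\pm=1/2\pm K\theta$. The function $\psi$ is a parabolic cylinder function
without zeros, and $\psi'/\psi\sim s$ as $s\to\infty$. By Lemma~\ref{lemF}, for
large $K$ the value $x^*=\xi_{t_+}$ is an admissible initial value in
Proposition~\ref{propT}, with some margin. Gronwall's inequality in
\eqref{scaled} gives $\sup|x-\xi|=\OP(\delta\nu)$ on $[t_-,t_+]$. The area on this
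interval is thus a deterministic term $O(\delta^3)=o(\eps)$ plus
$\OP(\delta^3\nu)$. Replacing $x_{t_+}$ by $x^*$ costs $\OP(\eps\delta\nu)$. Both
errors are of order $\sigma\eps^{3/4}=o(\sigma\sqrt\eps)$, and we conclude as in
Case 3.
\end{proof}

\subsection{The probability of a transition}

\begin{proof}[Proof of Theorem~\ref{thmT}(b)]
A path that follows $X_+$ for the whole period has area $o(1)$. A path that
changes to $X_-$ at a time $1/2+o(1)$, and follows it up to $1-\eta$, has area
$2\Delta(-A)+O(\eta)+o(1)$. We show that these two scenarios have probabilities
tending to $1-p$ and $p$.

Let $\gamma_\infty=-\infty$ and $\rho=|a_0|$. By Lemma~\ref{lemN}(b),
$e^{-C/h}\le\alpha\le e^{-c/h}$, and \eqref{window} holds on
$\{\ell\le K\rho\}$. The integral $N$ is concentrated in this set, and near
$t=1/2$. If $\rho\to0$, argue as in Case 3 above, but with $b=-3/4$. By
Proposition~\ref{propW}(a), the level $b$ is reached with probability tending
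to $1-e^{-N_\infty}$. If it is reached, use Remark~\ref{land}. If not, restart
Proposition~\ref{propT} at $t_+$. If $\rho\asymp1$, apply parts (a) and (c) of
Proposition~\ref{propW} on $[0,1]$, and their mirror images on
$[\tau_b,1-\eta]$, where the integrated rate tends to zero.

Let $\gamma_\infty$ be finite, so that $\nu_\infty>0$. On $\{S<\infty\}$,
Lemma~\ref{lemF} and Remark~\ref{land} give the second scenario. We claim that
on $\{S=\infty\}$, almost surely, $Z^\infty_s\ge3s/4$ at arbitrarily large
times. The process $Y=Z^\infty+s$ has drift $Y(2s-Y)+1-\gamma_\infty$. For
$|Y|\le7s/4$ and large $s$, the drift of $\log(1+Y^2)$ is therefore at least
\[
\frac{sY^2/2-C|Y|}{1+Y^2}+\frac{\nu_\infty^2(1-Y^2)}{(1+Y^2)^2}\ge c .
\]
Since $\log(1+Y^2)\le C\log s$ in this region, $Y$ leaves it in finite mean
time, from any large starting time. Suppose $Y\le-7s/4$ at a time $s$ so large
that $\nu_\infty B$ oscillates by less than $s/8$ on $[s,s+1]$. Then
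$Z^\infty$ explodes, by the pathwise argument of Lemma~\ref{lemF}. This proves
the claim.

By Lemma~\ref{lemF}, on $\{S=\infty\}$ the first time $s\ge K$ with
$Z_s\ge2s/3$ is tight, and so is the value of $Z$ at that time. Restart
Proposition~\ref{propT} there. By \eqref{exit}, the first scenario then fails
with probability at most $\sup_{s\ge K}Cs^2e^{-\kappa s^3}$, which tends to zero
as $K\to\infty$.
\end{proof}

\end{document}
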